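\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand\ex{\mathrm{ex}}
\newcommand\cG{\mathcal G}
\newcommand\cN{\mathcal N}

\title{Sharp thresholds for counting bipartite graphs\\ when an odd cycle is forbidden}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bipartite graph $H$ is \textit{weakly $C_{2k+1}$-Tur\'an-good} if, for large $n$, a complete bipartite graph has the most copies of $H$ among $n$-vertex $C_{2k+1}$-free graphs. It is \textit{weakly $C_{2k+1}$-Tur\'an-stable} if every almost extremal graph is close to a complete bipartite graph. Gerbner and Hama Karim proved that all bipartite graphs on $h$ vertices have both properties when $k>(2h)^{h+1}$, and they expected the true threshold to be below $h$.

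We determine this threshold exactly for almost all $h$, and up to two consecutive values for all large $h$. It is asymptotic to $h/(2\log_2h)$. We also prove, for every $k\ge1$, that connected bipartite graphs of diameter at most $2k+2$ have both properties, and this bound is best possible. For $k=1$ this settles the remaining case of a conjecture of Grzesik, Gy\H ori, Salia and Tompkins.
\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,F)$ is the maximum number of edges in an $n$-vertex graph with no copy of $F$. When $F$ is an odd cycle and $n$ is large, this maximum is attained by a complete bipartite graph. In \textit{generalized Tur\'an problems}, studied systematically since the work of Alon and Shikhelman \cite{AS}, one counts another graph $H$ in place of the edge. We write $\cN(H,G)$ for the number of copies of $H$ in $G$, and $\ex(n,H,F)$ for its maximum over $n$-vertex $F$-free graphs $G$. We ask when the extremal graph remains complete bipartite.

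Throughout, $H$ is a bipartite graph on $h$ vertices. Isolated vertices play no role in the problem, so we assume there are none. Let $\chi(F)=3$. The graph $H$ is \textit{weakly $F$-Tur\'an-good} if for all large $n$ some complete bipartite graph attains $\ex(n,H,F)$. It is \textit{weakly $F$-Tur\'an-stable} if for every $\varepsilon>0$ there is $\delta>0$ such that, for large $n$, every $n$-vertex $F$-free graph $G$ with $\cN(H,G)\ge\ex(n,H,F)-\delta n^h$ can be made complete bipartite by adding and deleting at most $\varepsilon n^2$ edges.

Gy\H ori, Pach and Simonovits \cite{GPS} proved that $H$ is weakly $K_3$-Tur\'an-good if it is complete bipartite or has a matching that misses at most one vertex. They also found a bipartite graph that is not weakly $K_3$-Tur\'an-good, and Gerbner \cite{G2} showed that such graphs exist for every odd cycle. In the other direction, Gerbner and Hama Karim \cite{GH} used symmetrization to show that $H$ is weakly $C_{2k+1}$-Tur\'an-stable, and hence good, whenever $k>(2h)^{h+1}$. They expected the sharp threshold to be smaller than $h$. Our aim is to find it.

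We begin with the diameter. Grzesik, Gy\H ori, Salia and Tompkins \cite{GGST} conjectured that if a graph has chromatic number less than $r$ and diameter at most $2r-2$, then its maximum number of copies in $K_r$-free graphs is asymptotically attained by a complete $(r-1)$-partite graph. Building on the result of Gy\H ori, Wang and Woolfson \cite{GWW} on double stars, they proved this for $r=3$ when $H$ has a dominating complete bipartite subgraph. Gerbner \cite{G2} made their result exact. Hng and Mergoni Cecchelli \cite{HM} disproved the conjecture for every $r\ge4$. The case $k=1$ of our first theorem proves it for $r=3$, in an exact form.

\begin{theorem}\label{diam}
Assume that \textup{(i)} $k\ge1$ and $H$ is connected with diameter at most $2k+2$, or \textup{(ii)} $k\ge2$ and every component of $H$ has diameter at most $2k$. Then $H$ is weakly $C_{2k+1}$-Tur\'an-stable and weakly $C_{2k+1}$-Tur\'an-good. Neither bound on the diameter can be increased.
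\end{theorem}

In particular $k\ge h/2$ always suffices, which confirms the expectation in \cite{GH} for every $h$. The true threshold is smaller. To describe it, let
\[
\beta=\beta(H)=\max_{0\le x\le1}\ \sum_{\chi}(1-x)^{|\chi^{-1}(0)|}x^{|\chi^{-1}(1)|},
\]
where $\chi:V(H)\to\{0,1\}$ runs over the proper 2-colorings. This is the supremum of the homomorphism densities of $H$ in bipartite graphs. If $H$ has $\kappa$ components, then $\beta\ge2^{\kappa-h}$. The function
\[
\Lambda(x)=\frac{(h-x)^{h-x}}{h^h}\qquad(0\le x\le h-1)
\]
decreases from $1$ to $h^{-h}$. Define $L(H)$ and $\lambda(h)$ by
\[
\Lambda(L(H))=\beta(H),\qquad \Lambda(\lambda(h))=2^{1-h}.
\]
Then $L(H)\le\lambda(h)$, with equality if $H$ is connected and the sizes of its two sides differ by at most one. Differentiating $\log\Lambda$ gives
\begin{equation}\label{Lam}
(h-y)^{y-x}\le\Lambda(x)/\Lambda(y)\le(eh)^{y-x}\qquad(0\le x\le y\le h-1).
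\end{equation}
Hence $(eh)^{-x}\le\Lambda(x)$. Clearly $\Lambda(x)\le h^{-x}$, so $\lambda(h)=(1+o(1))h/\log_2h$.

\begin{theorem}\label{indiv}
There is an absolute constant $k_0$ such that if $k\ge k_0$ and $2k\ge L(H)+3$, then $H$ is weakly $C_{2k+1}$-Tur\'an-stable and weakly $C_{2k+1}$-Tur\'an-good.
\end{theorem}

By Proposition \ref{constr} below, this is sharp up to an additive constant for all sizes of the two sides of a connected graph. Our main result reduces the additive error to $o(1)$ in the worst case.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for all large $h$.

\textup{(i)} If $2k+2<\lambda(h)$, then some tree on $h$ vertices is neither weakly $C_{2k+1}$-Tur\'an-stable nor weakly $C_{2k+1}$-Tur\'an-good.

\textup{(ii)} If $2k+2\ge\lambda(h)+C/\log h$, then every bipartite graph on $h$ vertices has both properties.
\end{theorem}

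So the threshold is $\lceil\lambda(h)/2\rceil-1$ or $\lceil\lambda(h)/2\rceil$, and the second value can occur only if $\lambda(h)$ is within $C/\log h$ of an even integer. Implicit differentiation gives $\lambda'(h)=(1+o(1))/\log_2h$, so each even integer accounts for $O(1)$ such values of $h$. Thus the threshold equals $\lceil\lambda(h)/2\rceil-1$ for all but $O(N/\log N)$ integers $h\le N$.

Let us fix some notation. In an $n$-vertex graph $G$ we write $p(X)=|X|/n$ for the \textit{measure} of a vertex set $X$. We let $d(x)=p(N(x))$ and $\Delta=\max_xd(x)$, and $B(x,u)$ is the ball of radius $u$ around $x$. We always fix a vertex $z$ with $d(z)=\Delta$ and put $S=N(z)$. The \textit{density} of a set of homomorphisms $H\to G$ is its size divided by $n^h$, and $t(H,G)$ is the density of all of them. When we build homomorphisms vertex by vertex, a vertex with at most $xn$ possible images \textit{contributes a factor} $x$. Finally, $\cG_k$ is the class of graphs with no closed walk of odd length at most $2k+1$.

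A \textit{broom} is a tree obtained from a path with an even number of vertices, its \textit{spine}, by attaching any number of leaves to the two ends, its \textit{hubs}. The following construction is of the kind used in \cite{G2,GGST}, with the sizes optimized. It implies Theorem \ref{main}(i).

\begin{proposition}\label{constr}
If $H$ is connected and $2k+2<L(H)$, then some broom of diameter $2k+3$, with sides of the same sizes as those of $H$, is neither weakly $C_{2k+1}$-Tur\'an-stable nor weakly $C_{2k+1}$-Tur\'an-good.
\end{proposition}

\begin{proof}
Let the sides have sizes $a\le b$. We have $\beta\ge a^ab^b/h^h\ge\Lambda(a)$, so $a\ge L(H)>2k+2$. Take a spine with $2k+2$ vertices, and attach $a-k-1$ and $b-k-1$ leaves to its hubs. This broom has the same $\beta$ as $H$.

Blow up $C_{2k+3}$ so that $2k+2$ classes have measure $1/h$ each. The resulting graph is $C_{2k+1}$-free. Map the spine along these classes and all the leaves to the remaining class. These homomorphisms have density $\Lambda(2k+2)>\beta$, so the extremal graphs are far from bipartite.
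\end{proof}

Call $H$ \textit{$k$-stable} if for every $\varepsilon>0$ there is $\delta>0$ such that, for large $n$, every $n$-vertex $G\in\cG_k$ with $t(H,G)\ge\beta-\delta$ is within $\varepsilon n^2$ edge changes of a complete bipartite graph. A $k$-stable graph is also $k'$-stable for every $k'\ge k$. In all three theorems we prove $k$-stability. This is enough by the following reduction, which is also used in \cite{GH}.

\begin{proposition}\label{reduce}
If $H$ is $k$-stable, then it is weakly $C_{2k+1}$-Tur\'an-stable and weakly $C_{2k+1}$-Tur\'an-good.
\end{proposition}

\begin{proof}
If $F$ is contained in a blow-up of $F'$, then $\ex(n,F',F)=o(n^{|V(F')|})$ by \cite{AS}. So a $C_{2k+1}$-free graph has $o(n^{2j+1})$ copies of $C_{2j+1}$ for each $j\le k$. By the removal lemma \cite{EFR}, deleting $o(n^2)$ edges turns it into a member of $\cG_k$, and this changes $t(H,G)$ by $o(1)$. Since $|\mathrm{Aut}(H)|\,\ex(n,H,C_{2k+1})\ge(\beta-o(1))n^h$, weak stability follows. Gerbner \cite{G1} proved that weakly $F$-Tur\'an-stable graphs are weakly $F$-Tur\'an-good whenever deleting some edge of $F$ lowers its chromatic number. Odd cycles have such an edge.
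\end{proof}

Sections 2, 3 and 4 contain the proofs of the three theorems, in order. Section 5 has some remarks and open questions.

\section{Proof of Theorem \ref{diam}}

We combine the way of counting along a matching from \cite{GPS} with the maximum degree bound used for double stars in \cite{GWW,G2}. The new point is that the diameter condition controls all the unmatched vertices at once.

Let $G\in\cG_k$ have $\eta n^2$ edges, and let $D=\max\{\Delta,1/2\}$. The set $S$ is independent, so summing the degrees outside $S$, as in \cite{Fu}, gives $\eta n^2+|E(G-S)|\le\Delta(1-\Delta)n^2$. Therefore $\eta\le\Delta(1-\Delta)\le D(1-D)$, and $G$ is within $3(\Delta(1-\Delta)-\eta)n^2$ edge changes of the complete bipartite graph with parts $S$ and $V(G)\setminus S$. Thus $k$-stability follows from the inequality
\begin{equation}\label{goal}
t(H,G)\le\beta\cdot\frac{\eta}{D(1-D)}.
\end{equation}

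Let $K$ be a component of $H$, with sides $A$ and $A'$. Take a largest matching $\mathcal M$ of $K$ whose vertex set induces a connected subgraph. The unmatched vertices form an independent set. Otherwise some component of $K-V(\mathcal M)$ contains an edge. That component has a vertex adjacent to $V(\mathcal M)$, and an edge of the component at this vertex would extend $\mathcal M$. Let $m=|\mathcal M|$, $s=|A|-m$ and $s'=|A'|-m$.

Assign an edge of $G$ to each edge of $\mathcal M$, in one of $(\eta n^2)^m$ ways. Consider the homomorphisms from $K[V(\mathcal M)]$ to $G$ that send each edge of $\mathcal M$ onto its assigned edge. No vertex of $G$ is adjacent to both ends of an edge. So, by connectivity, such a homomorphism is determined by the image of any one vertex. Hence there are at most two of them, $\varphi_1$ and $\varphi_2$. If both exist, then $\varphi_1(c)\varphi_2(c)$ is an edge for every matched vertex $c$.

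For an unmatched vertex $u$, let $R_i(u)$ be the common neighborhood of $\varphi_i(N_K(u))$. If $\varphi_i$ does not exist or does not extend to $K$, let all the sets $R_i(u)$ be empty. Put $r_i(u)=p(R_i(u))$. The number of extensions of $\varphi_1$ and $\varphi_2$ to $K$, divided by $n^{s+s'}$, is at most $\sum_{i=1}^2\prod_ur_i(u)$. By the AM--GM inequality, applied on each side of $K$, this is at most the average of
\begin{equation}\label{two}
r_1(v)^sr_1(w)^{s'}+r_2(v)^sr_2(w)^{s'}
\end{equation}
over the unmatched $v\in A$ and $w\in A'$. (If a side has no unmatched vertex, take the corresponding sets to be empty, with $0^0=1$.) Fix $v$ and $w$, and let
\[
x=\max\{r_1(v),r_2(w)\},\qquad y=\max\{r_1(w),r_2(v)\}.
\]
Then $x,y\le\Delta$, and \eqref{two} is at most $x^sy^{s'}+y^sx^{s'}$.

\medskip
\textbf{Case (i).} The sets $R_1(u)$ and $R_2(u)$ are disjoint, because they lie in the neighborhoods of two adjacent vertices. The sets $R_i(v)$ and $R_i(w)$ are also disjoint. Indeed, otherwise $\varphi_i$ extends to a homomorphism that identifies $v$ and $w$. These vertices are joined by a path of odd length at most $2k+1$, and its image would be a closed walk.

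These four disjointness relations give $x+y\le1$. Increase $x$ and $y$ until $x+y=1$, keeping both at most $D$. Then $xy\ge D(1-D)$, so
\[
(xy)^m\bigl(x^sy^{s'}+y^sx^{s'}\bigr)\le\beta
\quad\text{implies}\quad
x^sy^{s'}+y^sx^{s'}\le\frac{\beta}{(D(1-D))^m}.
\]
Summing over the assignments gives $t(H,G)\le\beta\,(\eta/(D(1-D)))^m$, and \eqref{goal} follows.

\medskip
\textbf{Case (ii).} We show that $\min\{x,y\}\le1-D$. This is clear if $\Delta\le1/2$. Otherwise, every set of measure more than $1-D$ meets $S$. If $R_1(u)$ and $R_2(u)$ both meet $S$, we get a closed walk of length 5 through $z$. If $R_i(v)$ and $R_i(w)$ both meet $S$, we get a closed walk of odd length at most $(2k-1)+2$ through $z$. Both are impossible. Hence \eqref{two} is at most $D^s(1-D)^{s'}+(1-D)^sD^{s'}$, and
\[
t(K,G)\le\frac{\eta}{D(1-D)}\Bigl(D^{|A|}(1-D)^{|A'|}+(1-D)^{|A|}D^{|A'|}\Bigr).
\]
The value $D$ is the same for all components, so multiplying these inequalities gives \eqref{goal}.

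\medskip
The bound in (i) is best possible by Proposition \ref{constr}, since $\lambda(h)\to\infty$. For (ii), let $H$ be the disjoint union of $K_{1,N}$ and a broom with $2k$ spine vertices and $N$ leaves at each hub. Its components have diameter at most $2k+1$, and $\beta\le4(4/27)^N$. Blow up $C_{2k+3}$ so that the two neighbors of one class have measure $0.45$ each, and the other classes share the remaining measure equally. The leaves of the star can use both large classes, and each hub can use one of them. So the density of $H$ is at least $c(0.9\cdot0.45^2)^N$, where $c>0$ depends only on $k$. This exceeds $\beta$ for large $N$. \qed

\section{Proof of Theorem \ref{indiv}}

Call a homomorphism $H\to G$ \textit{twisted} if it maps two vertices from opposite sides of one component into $S$. We first show that it is enough to bound the density of twisted homomorphisms. Then we bound this density by counting long odd walks.

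\begin{lemma}\label{near}
Assume that $G$ has no closed odd walk shorter than $g$, and let $x_1,\dots,x_\ell$ be a closed odd walk. For every vertex $y$ and every $u\ge0$, there are at most $\ell-g+2u+1$ indices $i$ such that a walk of length $u$ joins $y$ to $x_i$. Consequently, at most $(u+1)(\ell-g+u+1)$ indices satisfy $x_i\in B(y,u)$.
\end{lemma}

\begin{proof}
If there are any such indices, they cut the closed walk into segments, and one segment has odd length. Together with two walks to $y$ it forms a closed odd walk, so it has at least $g-2u-1$ interior indices. None of these is counted. Summing over the lengths $0,\dots,u$ gives the second bound.
\end{proof}

\begin{lemma}\label{key}
Let $k\ge4000$. If the twisted homomorphisms have density less than $\beta/4$ in every $G\in\cG_k$, then $H$ is $k$-stable.
\end{lemma}

\begin{proof}
Let $M=\sup_{G\in\cG_k}t(H,G)$, so $M\ge\beta$. The class $\cG_k$ is closed under blow-ups and induced subgraphs. Hence for every $G\in\cG_k$ and all nonnegative weights $w$ on $V(G)$ we have
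\begin{equation}\label{weights}
\sum_{\varphi:H\to G}\ \prod_{v\in V(H)}w(\varphi(v))\le M\Bigl(\sum_xw(x)\Bigr)^h.
\end{equation}

Take a large graph $G_0\in\cG_k$ with $n_0$ vertices and $t(H,G_0)\ge M-\delta$, where $\delta\le M/8$. While the current graph, of order $n$, has a vertex lying in the image of fewer than $hMn^{h-1}/3$ homomorphisms, delete such a vertex. For $n\ge8h$, one step changes the density $t\ge M/2$ to at least
\[
\Bigl(t-\frac{hM}{3n}\Bigr)\Bigl(1+\frac hn\Bigr)\ge t+\frac M{4n}.
\]
The density never exceeds $M$, so the process stops after at most $4\delta n_0/M$ steps. Let $G$ be the final graph and $n$ its order.

\begin{claim}
The graph $G$ is bipartite.
\end{claim}

\begin{proof}[Proof of the claim]
We first bound the degree of a vertex $x$ from below. Give every vertex weight $1/n$. Add $1/h$ to the weight of $x$, and add $1/(h|N(x)|)$ to the weight of each neighbor of $x$. A homomorphism that uses $x$ also uses a neighbor of $x$. So \eqref{weights} gives $M/(3hd(x))\le M(1+2/h)^h$, and thus $d(x)\ge1/(23h)$. Giving weight zero to a set $Y$ in \eqref{weights} shows that the homomorphisms avoiding $Y$ have density at most $Me^{-hp(Y)}$. Also, $2^{-h}\le M/2\le t(H,G)\le\Delta^{h/2}$, so $\Delta\ge1/4$.

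Suppose that $G$ is not bipartite, and take a shortest odd cycle. It has at least $8003$ vertices. By Lemma \ref{near}, every ball of radius 4 contains at most 25 of them. Hence at most 200 vertices $x$ of the cycle satisfy $p(B(x,4))>1/8$. Among the others, greedily choose 276 vertices at pairwise distance at least 5. Let $W$ be the union of the balls of radius 2 around the chosen vertices. Every vertex with a neighbor in $W$ has degree at most $1/8$.

Split the chosen vertices into three groups of 92, and let $Y_i$ be the union of the neighborhoods in the $i$th group. Then $p(Y_i)\ge4/h$. So the homomorphisms avoiding some $Y_i$ have density at most $3e^{-4}M<M/8$. Every other homomorphism maps three disjoint edges of $H$ into $W$.

If $\varphi$ is not twisted, there is a proper 2-coloring $\chi$ of $H$ such that no vertex of color 0 is mapped into $S$. Fix $\chi$, and root a spanning tree of each component at a vertex of color 0. We count the corresponding homomorphisms along these trees, with an extra factor 2 for every vertex of color 1 mapped into $W$. A vertex of color 0 contributes a factor at most $1-\Delta$. Consider a vertex of color 1 whose parent is mapped to $y$. It contributes at most $d(y)\le\Delta$ if $y$ has no neighbor in $W$, and at most $2d(y)\le1/4\le\Delta$ otherwise. Summing over $\chi$ gives a total of at most $\beta$.

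Therefore the untwisted homomorphisms that map three disjoint edges into $W$ have density at most $\beta/8$. Altogether $t(H,G)<M/8+\beta/8+\beta/4\le M/2$, a contradiction.
\end{proof}

The claim gives $\beta\ge t(H,G)\ge M-\delta$ for every small $\delta$, so $M=\beta$. Since $t(K_2,G)\ge t(H,G)\ge\beta/2$, both parts of $G$ have measure at least $\beta/4$. If $\xi n^2$ edges are missing between the parts, then adding them raises the density by at least $\xi(\beta/4)^{h-2}$. Hence $\xi\le\delta(4/\beta)^{h-2}$. Putting back the deleted vertices, we see that $G_0$ is within $O_H(\delta)n_0^2$ edge changes of a complete bipartite graph.
\end{proof}

We turn to odd walks. Let $G\in\cG_k$ and $X\subseteq V(G)$, and let $y,y'$ be vertices with a common neighbor. Consider the walks of odd length from $y$ to $y'$ with all interior vertices in $X$. Each has length at least $2k+1$. Let $\omega_m$ be the number of those of length $m$, divided by $n^{m-1}$.

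Call such a walk $x_0,\dots,x_\ell$ \textit{reduced} if $x_ix_{i'}$ is a non-edge whenever $i'-i$ is odd and at least 3. We write $\ell=2k+1+j$, where $j\ge0$ is even. Let $\rho_j$ be the number of reduced walks of this length, divided by $n^{\ell-1}$. The \textit{cells} of a reduced walk are the $2k+j$ sets
\[
C_i=\bigl(X\cap N(x_{i-1})\bigr)\setminus\bigl(N(x_{i-3})\cup N(x_{i-5})\cup\cdots\bigr),\qquad1\le i\le\ell-1.
\]
Counting with such sets goes back to Pippenger and Golumbic \cite{PG}; see also \cite{KNV,GK}. Below, a power with exponent zero equals 1.

\begin{lemma}\label{walks}
With this notation, the following hold.

\textup{(a)} $\omega_m\le(3/4)^{m-2k}\sum_je^{9j+25}\rho_j$.

\textup{(b)} If $\rho_j>0$, then $\rho_j\le\prod_ip(C_i)$ for some reduced walk of length $2k+1+j$. For $j=0$ we may replace $C_1$ by $C_1\setminus N(y')$ here.

\textup{(c)} The cells $C_i$ with $i\le2k+1$ are pairwise disjoint. The product of the measures of any $j$ cells is at most $(2/j)^j$.

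\textup{(d)} $\omega_m\le c_1(3/4)^{m-2k}\bigl(p(X)/2k\bigr)^{2k}$, where $c_1$ is an absolute constant.
\end{lemma}

\begin{proof}
(a) Let $W_u(x)$ be the number of walks of length $u$ starting at $x$, divided by $n^u$. As $G$ is triangle-free, $W_2(x)\le d(x)(1-d(x))\le1/4$. It follows that
\begin{equation}\label{W}
W_u(x)\le2^{1-u}\quad\text{and}\quad W_u(x)\le2^{2-u}d(x)\qquad(u\ge1).
\end{equation}
In particular, $\sum_{u\ge0}(4/3)^uW_u(x)\le1+8d(x)$.

By repeatedly taking shortcuts that preserve parity, we turn any walk counted by $\omega_m$ into a reduced walk $x_0,\dots,x_\ell$. The original walk is recovered by inserting, after each $x_i$ with $i<\ell$, a walk starting at $x_i$. The inserted walks have total length $m-\ell$. So the number of ways to insert them, divided by $n^{m-\ell}$, is at most $(3/4)^{m-\ell}\prod_i(1+8d(x_i))$.

A common neighbor of $y$ and $y'$ closes the reduced walk to a closed walk of length $2k+3+j$. By Lemma \ref{near}, every vertex is adjacent to at most $j+3$ of its terms, so $\sum_id(x_i)\le j+3$. Since $(4/3)^{j+1}e^{8(j+3)}\le e^{9j+25}$, we obtain (a).

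(b) In a reduced walk we have $x_i\in C_i$, and $C_i$ depends only on $x_0,\dots,x_{i-1}$. Choose $x_1,\dots,x_{\ell-1}$ in turn, each uniformly from its cell, stopping if a cell is empty. A given reduced walk appears with probability $1/\prod_i|C_i|$. These probabilities sum to at most 1, which proves the bound. If $j=0$, then $x_1\notin N(y')$, since otherwise $x_1,\dots,x_\ell$ is a closed walk of length $2k+1$. So we may use the smaller first cell.

(c) Cells whose indices have the same parity are disjoint by definition. If $i,i'\le2k+1$ have different parities, a common neighbor of $x_{i-1}$ and $x_{i'-1}$ would give a closed odd walk of length at most $2k+1$. This proves the first statement. The total measure of all the cells is at most 2, so the second statement follows from the AM--GM inequality.

(d) The first $2k$ cells are disjoint subsets of $X$, so (b) and (c) give $\rho_j\le(p(X)/2k)^{2k}(2/j)^j$. The series $\sum_je^{9j+25}(2/j)^j$ converges, and we apply (a).
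\end{proof}

We need two more simple bounds. The AM--GM inequality gives
\begin{equation}\label{amgm}
(\gamma/u)^u(1-\gamma)^v\le v^v/(u+v)^{u+v}\qquad(0\le\gamma\le1).
\end{equation}
If $K$ is connected and has an edge, $G$ is triangle-free and $D\ge\max\{\Delta,3/4\}$, then Mantel's theorem gives
\begin{equation}\label{comp}
t(K,G)\le t(K_2,G)\Delta^{|V(K)|-2}\le\tfrac12D^{|V(K)|-2}\le D^{|V(K)|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{indiv}]
If $h\le2k_0$, then $k\ge h/2$, and $H$ is $k$-stable by Section 2. So, taking $k_0\ge4000$ large, we may assume that $h$ is large. By monotonicity we may then assume that $k=\max\{4000,\lceil(L(H)+3)/2\rceil\}$. In particular $2k\le h/100$. Let $G\in\cG_k$ and $D=\max\{\Delta,7/8\}$, and fix a spanning tree of each component of $H$.

A twisted homomorphism maps both ends of some odd path of these trees into $S$. If we take a shortest such path, its interior is mapped outside $S$. There are fewer than $h^2$ choices for the path. Fix one, and let $m\ge2k+1$ be its length. The images of its ends have the common neighbor $z$, so Lemma \ref{walks}(d) applies with $X=V(G)\setminus S$. The vertices off the path contribute a factor at most $D^{h-m-1}$, where we use \eqref{comp} for the other components. As $D\ge7/8$, the twisted homomorphisms have density at most
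\[
2c_1h^2\,D^{h-2k}\Bigl(\frac{1-\Delta}{2k}\Bigr)^{2k}.
\]

We claim that the product of the last two factors is at most $\Lambda(2k)$. If $D=\Delta$, this is \eqref{amgm}. If $D=7/8$, then $\Lambda(2k)\ge(eh)^{-2k}$ shows that the product is at most
\[
(7/8)^{0.99h}(eh/2k)^{2k}\Lambda(2k)\le\bigl((7/8)^{99}\cdot100e\bigr)^{h/100}\Lambda(2k)\le\Lambda(2k).
\]
By \eqref{Lam}, we have $\Lambda(2k)\le\Lambda(L(H)+3)\le(h/2)^{-3}\beta$. So the twisted homomorphisms have density $O(\beta/h)$, and Lemma \ref{key} shows that $H$ is $k$-stable.
\end{proof}

\section{Proof of Theorem \ref{main}}

Only (ii) remains. The bound $O(h^2\Lambda(2k))$ of the previous section must be improved to $O(\Lambda(2k+2))$. We first reduce the problem to brooms, by moving leaves as in Sidorenko's work on trees \cite{Si}.

\begin{lemma}\label{broom}
For every connected bipartite graph $K$ with an edge and every graph $G$, there is a broom $T$ with sides of the same sizes as those of $K$ such that $t(K,G)\le t(T,G)$.
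\end{lemma}

\begin{proof}
Among the trees with sides of these sizes, choose $T$ to maximize $t(T,G)$ and, subject to this, the sum of the squares of the degrees. Comparing with a spanning tree of $K$ shows that $t(K,G)\le t(T,G)$.

Suppose that distinct vertices $u,u'$ on the same side are adjacent to $i\ge1$ and $i'\ge1$ leaves. Let $T_u$ and $T_{u'}$ be obtained by attaching all these leaves to $u$ and to $u'$, respectively. The weighted AM--GM inequality gives
\[
(i+i')\,t(T,G)\le i\,t(T_u,G)+i'\,t(T_{u'},G).
\]
So both new trees are maximizers. One of them has a larger sum of squared degrees, a contradiction.

Thus at most one vertex on each side is adjacent to leaves. A star is a broom. If $T$ is not a star, deleting its leaves gives a tree with exactly two leaves, lying on opposite sides. This is a path with an even number of vertices, so $T$ is a broom.
\end{proof}

Replacing the components of $H$ by such brooms does not change $\beta$, and there are finitely many ways to do it. So it suffices to prove $k$-stability when every component of $H$ is a broom.

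By monotonicity, let $k$ be the least integer with $2k+2\ge\lambda(h)+C/\log h$. We choose $C$ at the end, and $h$ is large in terms of $C$. Then $2k=(1+o(1))h/\log_2h$, so $(2k)^{-2k}=2^{-h+o(h)}$. By \eqref{Lam},
\begin{equation}\label{small}
\Lambda(2k+2)\le e^{-C/2}\,2^{1-h}\le e^{-C/2}\beta.
\end{equation}

If $2k\ge L(H)+3$, then $H$ is $k$-stable by Section 3. Otherwise $\beta<\Lambda(2k-3)\le(eh)^52^{1-h}$. In particular, $H$ has $O(\log h)$ components. A proper 2-coloring with classes of sizes $a$ and $b$ gives $\beta\ge a^ab^b/h^h$, so both classes have size $(1/2+o(1))h$. For a component $K$, let $\sigma_K$ be the number of its spine vertices, and let $s_K$ be the smaller of the numbers of leaves attached to its two hubs. Putting the smaller side of every component in the same color class gives
\begin{equation}\label{bal}
\sum_K(\sigma_K/2+s_K)\ge(1/2-o(1))h.
\end{equation}

Let $G\in\cG_k$ and $U=\{x:d(x)>3/4\}$. At most one component has $s_K\ge h/3$. Call a homomorphism \textit{rich} if this component exists and both of its hubs are mapped into $U$.

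\begin{claim}\label{poor}
The twisted homomorphisms that are not rich have density $o(2^{-h})$.
\end{claim}

\begin{proof}[Proof of the claim]
Say that a component $K$ \textit{winds} if the ends of some odd path of $K$ are mapped to vertices with a common neighbor. In a twisted homomorphism some component winds.

If $K$ does not wind, the images of its hubs have disjoint neighborhoods, so the product of their degrees is at most $1/4$. By \eqref{W}, such homomorphisms of $K$ have density at most $4\cdot2^{-\sigma_K}4^{-s_K}$.

Now let $\theta\in\{3/4,1\}$. Consider the homomorphisms in which $K$ winds and the degrees of the images of the hubs have product at most $\theta$. Choose the odd path, of length $m$, in at most $h^2$ ways, and apply Lemma \ref{walks}(d) to it with $X=V(G)$. The rest of the spine consists of at most two paths, which contribute at most $4(3/4)^{\sigma_K-m-1}$ by \eqref{W}. At least $s_K-1$ leaves remain at each hub. So these homomorphisms of $K$ have density at most
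\[
2^{-h+o(h)}(3/4)^{\sigma_K}\theta^{s_K}.
\]

There are $h^{O(1)}$ choices for the set of winding components, and the factors 4 from the other components multiply to $h^{O(1)}$. If two components wind, the density is at most $2^{-2h+o(h)}$. Suppose that only $K$ winds. If $s_K<h/3$, we take $\theta=1$, and by \eqref{bal} the density is at most $2^{-h+o(h)}(9/16)^{h/6}$. If $s_K\ge h/3$ and the homomorphism is not rich, we take $\theta=3/4$, and the density is at most $2^{-h+o(h)}(3/4)^{h/3}$.
\end{proof}

\begin{claim}\label{rich}
The rich homomorphisms have density at most $c_2\Lambda(2k+2)$, where $c_2$ is an absolute constant.
\end{claim}

\begin{proof}[Proof of the claim]
We may assume that $U\ne\emptyset$, so $\Delta>3/4$. Let $K$ be the component with $s_K\ge r:=\lceil h/3\rceil$, and let $m=\sigma_K-1$. Any two vertices of $U$ have a common neighbor, so we may assume that $m\ge2k+1$.

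Fix the images $y,y'\in U$ of the hubs, and use the notation of Lemma \ref{walks} with $X=V(G)$. The interior of the spine contributes $\omega_m$. Taking $r$ leaves at each hub contributes $(d(y)d(y'))^r$. All other vertices contribute at most $\Delta^{h-m-1-2r}$, by \eqref{comp}. By Lemma \ref{walks}(a), the density of rich homomorphisms is therefore at most
\begin{equation}\label{sum}
\frac43\sum_je^{9j+25}\max_{y,y'\in U}\ p(U)^2\rho_j\,(d(y)d(y'))^r\Delta^{h-2k-2r}.
\end{equation}

Fix $y,y',j$ with $\rho_j>0$, and take the reduced walk given by Lemma \ref{walks}(b). We select $2k$ \textit{principal} cells. For $j=0$ they are $C_1\setminus N(y'),C_2,\dots,C_{2k}$, and for $j\ge2$ they are $C_2,\dots,C_{2k+1}$. The other $j$ cells contribute at most $(2/j)^j$. The principal cells are pairwise disjoint. Since $C_1=N(y)$, each of them is disjoint from $N(y)$ or from $N(y')$. The set $U$ is independent, so it is disjoint from both.

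Call a principal cell \textit{special} if it meets $B(z,3)$, and \textit{ordinary} otherwise. Note that $B(z,3)$ contains $S$, $U$, $N(y)$ and $N(y')$. If $C_i$ is special, then $x_{i-1}\in B(z,4)$. So by Lemma \ref{near} the number $\nu$ of special cells is at most $5j+25$.

Let $\gamma$ be the total measure of the ordinary cells. Let $q$ be the measure of the union of $U$ and the special cells. The ordinary cells avoid $S$, $N(y)$ and $N(y')$. Each vertex of the union is outside the ordinary cells, and is missing from $N(y)$ or from $N(y')$. Hence $\Delta\le1-\gamma$ and $d(y)+d(y')\le2(1-\gamma)-q$. The latter gives $d(y)d(y')\le(1-\gamma)^2e^{-q}$. By the AM--GM inequality, the expression maximized in \eqref{sum} is at most
\[
(2/j)^j\cdot\Bigl[q^2(q/\nu)^\nu e^{-rq}\Bigr]\cdot\Bigl[\Bigl(\frac{\gamma}{2k-\nu}\Bigr)^{2k-\nu}(1-\gamma)^{h-2k}\Bigr].
\]

For the first bracket we use $q^ue^{-rq/2}\le(2u/(er))^u$ with $u=2$ and with $u=\nu$. As $r\ge h/3$, the bracket is at most $144\cdot6^\nu(eh)^{-\nu-2}$. By \eqref{amgm} and \eqref{Lam}, the second bracket is at most
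\[
\Lambda(2k)/\Lambda(\nu)\le(eh)^{\nu+2}\Lambda(2k+2).
\]
The powers of $h$ cancel, so \eqref{sum} is at most
\[
192\,\Lambda(2k+2)\sum_je^{9j+25}\,6^{5j+25}\,(2/j)^j.
\]
The series converges, which proves the claim.
\end{proof}

Choose $C$ so that $c_2e^{-C/2}\le1/8$. By Claims \ref{poor} and \ref{rich} and by \eqref{small}, the twisted homomorphisms have density at most $\beta/8+o(2^{-h})<\beta/4$ in every $G\in\cG_k$. Lemma \ref{key} shows that $H$ is $k$-stable, and Proposition \ref{reduce} completes the proof. \qed

\section{Concluding remarks}

The results extend to every 3-chromatic forbidden graph $F$. Let $k$ be the largest integer such that $F$ is contained in a blow-up of $C_{2k+1}$. The proof of Proposition \ref{reduce} shows that $k$-stable graphs are weakly $F$-Tur\'an-stable. They are also weakly $F$-Tur\'an-good if deleting some edge makes $F$ bipartite. Blow-ups of $C_{2k+3}$ are $F$-free, so the constructions apply as well. Thus the three theorems hold for weak $F$-Tur\'an-stability with this value of $k$.

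Theorem \ref{main} leaves two possible values of the threshold for a set of $h$ of density zero. Deciding between them would require finding the maximum density of a broom in $\cG_k$ much more precisely. We made no attempt to optimize $C$ or $k_0$.

Gerbner and Hama Karim \cite{GH} also raise the corresponding problem for cliques, where the Tur\'an graph may be extremal for every $h$-vertex graph among $K_{r+1}$-free graphs as soon as $r\ge h+1$. The bound $r\ge300h^9$ of Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek \cite{MNNRW} was recently lowered to a linear one by Zhao, Kang and Wang \cite{ZKW}. Our arguments rely on the 2-colorings of $H$ and do not settle that problem.

\end{document}
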